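\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cs}{\mathfrak{s}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Cluster formation and the exact consensus rate in the Hegselmann-Krause model with finite speed of information propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hegselmann-Krause model in which information travels with a finite speed $\cc$ and the agents are slower than $\cc$. Consensus is known to occur for strictly positive influence functions. We remove the positivity assumption: for every nonnegative Lipschitz continuous influence function, in every dimension, all trajectories have finite length and converge to an equilibrium made of non-interacting clusters. The regularity assumption is optimal. For every modulus of continuity weaker than Lipschitz we construct a planar solution that does not converge, whereas on the line continuity suffices. For positive influence functions we find the exact exponential rate of consensus, with two-sided bounds whose constants depend neither on the number of agents nor on the dimension.
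\end{abstract}
\vspace{2mm}

\textbf{2020 MR Subject Classification}: 34K25, 34K43, 91D30, 93D50.

\section{Introduction}\label{sec:intro}
A group of individuals who keep averaging their opinions need not end up agreeing. If they ignore opinions too far from their own, the group may split into \emph{clusters}, each unanimous and insensitive to the others. This effect of \emph{bounded confidence} is the characteristic feature of the model of Hegselmann and Krause \cite{HK}. For instantaneous communication, convergence to clusters is well understood and rests on the symmetry of the interactions, see \cite{HT,JM,MT}.

In this paper we consider the version of the model introduced by Haskovec \cite{H}, where information propagates with a finite speed $\cc>0$. The opinions of $N\geq2$ agents are vectors $x_i(t)\in\R^d$. At time $t$, agent $i$ receives the signal that agent $j$ emitted at the time $\theta_{ij}(t)\leq t$ determined by
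\begin{equation}\label{eq:cone}
 \cc\,\bigl(t-\theta_{ij}(t)\bigr)=|x_j(\theta_{ij}(t))-x_i(t)|,
\end{equation}
and moves according to
\begin{equation}\label{eq:HK}
 \dot x_i(t)=\frac1{N-1}\sum_{j\neq i}\psi\bigl(|x_j(\theta_{ij}(t))-x_i(t)|\bigr)\bigl(x_j(\theta_{ij}(t))-x_i(t)\bigr),\qquad t\geq0.
\end{equation}
The \emph{influence function} $\psi:[0,\infty)\to[0,\infty)$ is continuous and satisfies
\begin{equation}\label{eq:s}
 \sup_{r>0}r\psi(r)\leq\cs<\cc
\end{equation}
for some $\cs>0$. The initial datum consists of $\cs$-Lipschitz paths $x_i:(-\infty,0]\to\R^d$.

For positive $\psi$, consensus was proved in \cite{H} for $d=1$, and for $d\geq2$ under a smallness condition on $\cs/\cc$. It was conjectured there that this condition is superfluous. Haskovec and Rodriguez Cartabia \cite{HR1} confirmed this for $\psi>0$ on $[0,\infty)$, building on \cite{RC}. Their proof gives an exponential rate of order $1/N$. Their recent paper \cite{HR2} on the corresponding Cucker-Smale model contains a more efficient contraction estimate, of which we use a variant. For prescribed delays of any length and positive $\psi$, consensus is proved in \cite{H2,CP}.

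These results use a positive lower bound on the influence rates and so exclude bounded confidence. Another line of work allows the rates to vanish, but assumes \emph{reciprocity}: the influence of $j$ on $i$ is bounded by a multiple of the influence of $i$ on $j$, at each instant or after integration over suitable time intervals. We refer to Hendrickx and Tsitsiklis \cite{HT}, Martin and Hendrickx \cite{MH} and, for systems with delay, Proskurnikov and Calafiore \cite{PC}. No such bound is available a priori for \eqref{eq:cone}--\eqref{eq:HK}. Two moving agents see each other at different distances, and $\psi$ may vanish at one of them but not at the other. We know of no earlier general convergence result for \eqref{eq:cone}--\eqref{eq:HK} with compactly supported $\psi$.

Our main contribution is to decide when this loss of reciprocity can destroy convergence. It cannot if $\psi$ is Lipschitz continuous, and it can under every weaker modulus of continuity.

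\section{Overview of main results}\label{sec:main}
By a solution we mean a family of $\cs$-Lipschitz paths $x_i:\R\to\R^d$ that are $C^1$ on $[0,\infty)$ and satisfy \eqref{eq:cone}--\eqref{eq:HK}. For such paths the function
\begin{equation}\label{eq:mono}
 r\mapsto|x_j(t-r/\cc)-x_i(t)|-r,\qquad r\geq0,
\end{equation}
decreases strictly from a nonnegative value to $-\infty$, so \eqref{eq:cone} is uniquely solvable. We call the zero of \eqref{eq:mono} the distance at which $i$ \emph{sees} $j$. For Lipschitz $\psi$, unique global solutions are obtained by the fixed point argument of \cite{H}, which does not use positivity. Our proofs do not rely on uniqueness.

The first result describes the long-time behavior without any positivity, monotonicity or connectivity assumption.

\begin{theorem}\label{thm:cluster}
Let $d\geq1$ and let $\psi\geq0$ be Lipschitz continuous and satisfy \eqref{eq:s}. Then every solution of \eqref{eq:cone}--\eqref{eq:HK} satisfies $\int_0^\infty|\dot x_i|\dd t<\infty$ for all $i$. The limits $x_i^\infty:=\lim_{t\to\infty}x_i(t)$ form an equilibrium: for all $i,j$,
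\[
 x_i^\infty=x_j^\infty\qquad\text{or}\qquad\psi(|x_i^\infty-x_j^\infty|)=0.
\]
\end{theorem}

If $\psi(r)>0$ for $r>0$, this is global consensus. Thus Theorem \ref{thm:cluster} contains the convergence statements of \cite{H,HR1}, and also covers $\psi(0)=0$. We prove it in Section \ref{sec:cluster} for all bounded Lipschitz continuous delays, including constant delays of any length.

The second result, proved in Section \ref{sec:rate}, gives the exact rate of consensus. We denote
\[
 d_x(t):=\max_{i,j}|x_i(t)-x_j(t)|,\qquad D:=\frac{\cc+\cs}{\cc-\cs}\,d_x(0).
\]

\begin{theorem}\label{thm:rate}
Assume in addition that $\psi>0$ on $[0,D]$, and put $\lambda:=\frac N{N-1}\psi(0)$. There is a constant $C$, depending only on $\psi$, $\cc$, $\cs$ and $d_x(0)$, such that for all $i,k$ and $t\geq0$,
\[
 C^{-1}e^{-\lambda t}|x_i(0)-x_k(0)|\leq|x_i(t)-x_k(t)|\leq Ce^{-\lambda t}|x_i(0)-x_k(0)|.
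\]
Moreover, $e^{\lambda t}(x_i(t)-x_k(t))$ converges as $t\to\infty$.
\end{theorem}

The rate is therefore that of the model without delay, in the whole range $\cs<\cc$. The lower bound also excludes consensus in finite time when $d_x(0)>0$, a possibility left open in \cite{H}.

The third result, proved in Section \ref{sec:sharp}, concerns the regularity of $\psi$. A \emph{modulus of continuity} is a concave homeomorphism $\omega$ of $[0,\infty)$. Either $\omega(\delta)/\delta$ is bounded, which is the Lipschitz case, or it tends to infinity as $\delta\to0$.

\begin{theorem}\label{thm:sharp}
Let $0<\cs<\cc$.
\begin{itemize}
\item[(a)] If $d=1$, then for every continuous $\psi\geq0$ satisfying \eqref{eq:s}, all solutions of \eqref{eq:cone}--\eqref{eq:HK} converge to an equilibrium.
\item[(b)] Let $d\geq2$ and let $\omega$ be a modulus of continuity with $\omega(\delta)/\delta\to\infty$ as $\delta\to0$. Then there are $N$ and a compactly supported $\psi\geq0$, satisfying \eqref{eq:s} and $|\psi(r)-\psi(r')|\leq C\omega(|r-r'|)$ for some $C$, such that \eqref{eq:cone}--\eqref{eq:HK} has a solution that does not converge.
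\end{itemize}
\end{theorem}

In particular, Theorem \ref{thm:cluster} fails in every H\"older class $C^{0,\alpha}$ with $\alpha<1$, however small $\cs/\cc$ is. The failure is caused by the finite speed: for $\cc=\infty$ all solutions converge for every continuous $\psi\geq0$, see \cite{HT} or Lemma \ref{lem:sym} below. The function $\psi$ in (b) is not monotone. We do not decide what happens for nonincreasing $\psi$ that are not Lipschitz, such as the indicator function of an interval.

\subsection{Averaging inequalities and bounds on the delays}
Let $J$ be a set of $n$ indices. For $i\neq j$ in $J$ let $a_{ij}$ and $\theta_{ij}$ be continuous functions on $[t_0,\infty)$ with
\[
 t-\tau\leq\theta_{ij}(t)\leq t,\qquad a_{ij}\geq\frac an,\qquad\sum_{j\in J\setminus\{i\}}a_{ij}\leq A,
\]
where $\tau,a,A\geq0$ are constants. We put $T:=2\tau+1$, $\gamma:=\min\{1,a\}e^{-AT}$ and
\[
 (\cA_Ju)_i(t):=\sum_{j\in J\setminus\{i\}}a_{ij}(t)\bigl(u_j(\theta_{ij}(t))-u_i(t)\bigr).
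\]
The next lemma adapts the contraction estimate of \cite[Section 3]{HR2} to inequalities and source terms.

\begin{lemma}\label{lem:avg}
Let $\dot u_i\geq(\cA_Ju)_i$ on $[t_0,\infty)$ and $u_i\geq0$ on $[t_0-\tau,t_0]$ for all $i\in J$. Then
\begin{itemize}
\item[(a)] $e^{At}u_i(t)$ is nonnegative and nondecreasing on $[t_0,\infty)$;
\item[(b)] $u_i(t)\geq\frac\gamma n\sum_{j\in J}u_j(t_0)$ for $t\in[t_0+T-\tau,t_0+T]$.
\end{itemize}
Let $\dot x_i=(\cA_Jx)_i+h_i$ in $\R^d$, and put $H(t):=\int_{t_0}^t\sum_{i\in J}|h_i|$ and $\Delta(t):=\diam\{x_i(s):i\in J,\ t-\tau\leq s\leq t\}$. Then
\begin{itemize}
\item[(c)] $\Delta(t)\leq\Delta(t_0)+2H(t)$ for $t\geq t_0$, and $\Delta(t_0+T)\leq(1-\gamma)\Delta(t_0)+2H(t_0+T)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose $t_1$ is the first time at which some $u_i$ equals $-\eps<0$. On $[t_0,t_1]$ we have $\dot u_i\geq-A(u_i+\eps)$, so $u_i(t_1)+\eps>0$, a contradiction. Hence all $u_i\geq0$, and then $\dot u_i\geq-Au_i$. Here we only used $t_0-\tau\leq\theta_{ij}(t)\leq t$.

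(b) For $t\geq t_0+\tau$, (a) gives $u_j(\theta_{ij}(t))\geq e^{-A(t-t_0)}u_j(t_0)$. Thus the derivative of $e^{A(t-t_0)}u_i$ is at least $\frac an\sum_{j\neq i}u_j(t_0)$. For $t\geq t_0+\tau+1$ we obtain $e^{A(t-t_0)}u_i(t)\geq u_i(t_0)+\frac an\sum_{j\neq i}u_j(t_0)$.

(c) Fix a unit vector $e$ and let $y_i:=e\cdot x_i$. Let $m$ and $M$ be the minimum and maximum of all $y_i$ on $[t_0-\tau,t_0]$, and $\bar y$ the mean of the $y_i(t_0)$. Extend $H$ by zero for $t<t_0$. As $H$ is nondecreasing, (a) and (b) apply to $y_i-m+H$ and to $M-y_i+H$. Hence $m-H\leq y_i\leq M+H$, and on $[t_0+T-\tau,t_0+T]$,
\[
 m+\gamma(\bar y-m)-H\leq y_i\leq M-\gamma(M-\bar y)+H.
\]
The claim follows since $M-m\leq\Delta(t_0)$ and $e$ is arbitrary.
\end{proof}

The following facts are essentially contained in \cite{H,HR1,HR2}.

\begin{lemma}\label{lem:delay}
Let $\psi\geq0$ be continuous and satisfy \eqref{eq:s}. Along every solution of \eqref{eq:cone}--\eqref{eq:HK} the functions $\theta_{ij}$ are increasing and Lipschitz continuous, and for $t\geq0$,
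\begin{equation}\label{eq:delay}
 t-\frac D\cc\leq\theta_{ij}(t)\leq t,\qquad|\theta_{ij}(t)-\theta_{kj}(t)|\leq\frac{|x_i(t)-x_k(t)|}{\cc-\cs}.
\end{equation}
The values of the initial datum before time $-S^0$, where $S^0:=d_x(0)/(\cc-\cs)$, are not used. If the datum is taken constant on $(-\infty,-S^0]$, the union of all trajectories has diameter at most $D$.
\end{lemma}

\begin{proof}
For $h>0$ and $\delta:=\theta_{ij}(t+h)-\theta_{ij}(t)$, \eqref{eq:cone} gives $\cc|h-\delta|\leq\cs h+\cs|\delta|$. Hence $0<\delta\leq\frac{\cc+\cs}{\cc-\cs}h$. Similarly, $\cc|\theta_{ij}-\theta_{kj}|\leq|x_i-x_k|+\cs|\theta_{ij}-\theta_{kj}|$, which is the second estimate in \eqref{eq:delay}. Since $\theta_{jj}(t)=t$, it implies $\theta_{ij}(t)\geq\theta_{ij}(0)\geq-S^0$. The convex hull of the initial paths on $[-S^0,0]$ has diameter at most $d_x(0)+2\cs S^0=D$. Applying Lemma \ref{lem:avg}(a) to the affine functions that are nonnegative on this hull, we see that the solution stays in it. Now \eqref{eq:cone} gives the first estimate in \eqref{eq:delay}.
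\end{proof}

\section{Convergence to clusters}\label{sec:cluster}
By Lemma \ref{lem:delay}, Theorem \ref{thm:cluster} is a special case of the following statement, in which \eqref{eq:cone} and \eqref{eq:s} are not assumed.

\begin{theorem}\label{thm:general}
Let $\psi\geq0$ be bounded and Lipschitz continuous. Let $\theta_{ij}:[0,\infty)\to\R$ be Lipschitz continuous, with $t-\tau\leq\theta_{ij}(t)\leq t$ for some $\tau\geq0$. Then the conclusions of Theorem \ref{thm:cluster} hold for every solution of \eqref{eq:HK} with continuous initial datum on $[-\tau,0]$.
\end{theorem}

Fix such a solution. It is bounded by Lemma \ref{lem:avg}(c), and hence Lipschitz continuous on $[0,\infty)$. We write
\[
 F(z):=\frac{\psi(|z|)z}{N-1},\qquad f_{ij}:=F\bigl(x_j(\theta_{ij})-x_i\bigr),\qquad a_{ij}:=\frac{\psi(|x_j(\theta_{ij})-x_i|)}{N-1},\qquad o_i(t):=\int_{t-\tau}^t|\dot x_i|,
\]
and $A:=\sup\psi$. The map $F$ is odd and Lipschitz continuous on bounded sets. We call agent $i$ \emph{settled} if $f_{ij}\in L^1(0,\infty)$ for all $j\neq i$. Our aim is to show that all agents are settled. We first check that settled agents act on the others only as an integrable source. Then we find further settled agents at an exposed point of the limit set of the remaining ones.

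\begin{lemma}\label{lem:recip}
If $i$ is settled, then $f_{ji}\in L^1(0,\infty)$ for all $j\neq i$.
\end{lemma}

\begin{proof}
We have $\dot x_i\in L^1$, so $o_i\in L^1(\tau,\infty)$. Put $\Phi(t):=|F(x_j(t)-x_i(t))|$. As $F$ is odd and Lipschitz, for $t\geq\tau$ we have
\[
 \Phi(\theta_{ij}(t))\leq|f_{ij}(t)|+Co_i(t),\qquad|f_{ji}(t)|\leq\Phi(t)+Co_i(t).
\]
Note that only the displacement of agent $i$ appears. The first inequality gives $\Phi\circ\theta_{ij}\in L^1(\tau,\infty)$. Since
\[
 \int_{\theta_{ij}(\tau)}^{\theta_{ij}(t)}\Phi=\int_\tau^t(\Phi\circ\theta_{ij})\,\dot\theta_{ij},
\]
with $\dot\theta_{ij}$ bounded and $\theta_{ij}(t)\to\infty$, also $\Phi\in L^1$. The second inequality concludes the proof.
\end{proof}

The next lemma is a version with sources of the estimate for symmetric systems without delay, cf.\ \cite{HT}.

\begin{lemma}\label{lem:sym}
Let $\dot\xi_i=\sum_{j=1}^nb_{ij}(\xi_j-\xi_i)+w_i$ in $\R^d$ on $[t_1,t_2]$, with continuous $w_i$ and $b_{ij}=b_{ji}\geq0$. Then
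\[
 \int_{t_1}^{t_2}\sum_{i,j}b_{ij}|\xi_j-\xi_i|\leq d\sum_{i<j}|\xi_j(t_1)-\xi_i(t_1)|+dn\int_{t_1}^{t_2}\sum_i|w_i|.
\]
\end{lemma}

\begin{proof}
Summing over the coordinates, it suffices to treat $d=1$. Put $V:=\sum_{i<j}|\xi_j-\xi_i|$ and $s_i:=\sum_k\sign(\xi_i-\xi_k)$. If $\xi_j>\xi_i$, then $s_j-s_i\geq2$. Therefore, almost everywhere,
\[
 \dot V=\sum_is_i\dot\xi_i=-\sum_{i<j}b_{ij}(s_j-s_i)(\xi_j-\xi_i)+\sum_is_iw_i\leq-\sum_{i,j}b_{ij}|\xi_j-\xi_i|+n\sum_i|w_i|.
\]
We integrate and use $V\geq0$.
\end{proof}

Suppose, for contradiction, that the set $I$ of unsettled agents is not empty. By Lemma \ref{lem:recip},
\begin{equation}\label{eq:sub}
 \dot x_i=(\cA_Ix)_i+h_i,\qquad h_i\in L^1(0,\infty),\qquad i\in I.
\end{equation}
Let $\Omega_i$ be the set of accumulation points of $x_i(t)$ as $t\to\infty$. It is nonempty, compact and connected. Put $\Omega:=\bigcup_{i\in I}\Omega_i$, fix a point outside $\Omega$, and take as origin a point of $\Omega$ farthest from it. The unit vector $e$ pointing from the origin to the fixed point satisfies
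\begin{equation}\label{eq:exposed}
 0\in\Omega,\qquad e\cdot w>0\quad\text{for all }w\in\Omega\setminus\{0\}.
\end{equation}
For $i\in I$ we define
\[
 y_i:=e\cdot x_i,\qquad z_i(t):=y_i(t)-\int_t^\infty\sum_{j\in I}|h_j|,\qquad m(t):=\min_{i\in I}\min_{[t-\tau,t]}z_i.
\]
The subtracted integral is nonincreasing in $t$, so \eqref{eq:sub} gives $\dot z_i\geq(\cA_Iz)_i$ for $t\geq\tau$. By Lemma \ref{lem:avg}(a), $m$ is nondecreasing. By \eqref{eq:exposed} its limit is $0$, and in particular $m\leq0$. By compactness, \eqref{eq:exposed} also implies that for each $r>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:cap}
 z_j(t)\leq\delta\quad\Longrightarrow\quad|x_j(t)|\leq r\qquad\text{for all }j\in I\text{ and all large }t.
\end{equation}

\begin{lemma}\label{lem:extreme}
Let $G:=\{i\in I:0\in\Omega_i\}$. Then $x_i(t)\to0$ for every $i\in G$.
\end{lemma}

\begin{proof}
We first show that
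\begin{equation}\label{eq:zero}
 \psi(|w|)=0\qquad\text{for all }w\in\Omega\setminus\{0\}.
\end{equation}
Suppose that $k\in I$, $t_n\to\infty$, $x_k(t_n)\to w\neq0$ and $\psi(|w|)>0$. Along a subsequence there are a fixed $i\in I$ and times $s_n\in[t_n+\tau+1,t_n+T]$ with $z_i(s_n)=m(t_n+T)\leq0$. Lemma \ref{lem:avg}(a), applied to $z_j-m(t_n)$, gives
\[
 0\leq z_i(t)-m(t_n)\leq e^{AT}|m(t_n)|\qquad\text{for }t\in[t_n,s_n].
\]
By \eqref{eq:cap}, $x_i\to0$ uniformly on these intervals. In particular $i\neq k$. Choose $t_n'\in[t_n,t_n+\tau]$ with $\theta_{ik}(t_n')=t_n$. Since $e\cdot F(w)>0$ and $x_k\circ\theta_{ik}$ is Lipschitz, there are $b>0$ and $\delta\in(0,1)$ such that $e\cdot f_{ik}\geq b$ on $[t_n',t_n'+\delta]\subset[t_n,s_n]$ for large $n$. On the same interval $e\cdot f_{ij}\geq-o(1)$ for the other $j\in I$, because $\liminf y_j\geq0$. Thus $y_i(t_n'+\delta)-y_i(t_n')\geq b\delta-o(1)$. The left-hand side tends to zero, and this contradiction proves \eqref{eq:zero}.

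Now let $i\in G$ and suppose $\Omega_i\neq\{0\}$. As $\Omega_i$ is connected, \eqref{eq:zero} implies $\psi=0$ on $[0,2r]$ for some $r>0$. Take $\delta$ from \eqref{eq:cap}. If $t$ is large and $z_i(t)<\delta$, then each term of $(\cA_Iz)_i(t)$ is nonnegative. Indeed, either $z_j(\theta_{ij}(t))>\delta$, or $|x_j(\theta_{ij}(t))-x_i(t)|\leq2r$ and $a_{ij}(t)=0$. Hence $\min\{z_i,\delta\}$ is eventually nondecreasing. Since $\liminf z_i=0$, it follows that $z_i\to0$. By \eqref{eq:cap}, $x_i\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:settled}
All agents in $G$ are settled.
\end{lemma}

\begin{proof}
For $k\in I\setminus G$ we have $\liminf y_k>0$ by \eqref{eq:exposed}. Hence, by Lemma \ref{lem:extreme} and boundedness, there is $\kappa>0$ such that for large $t$,
\begin{equation}\label{eq:conic}
 e\cdot f_{ik}\geq\kappa|f_{ik}|\qquad\text{for }i\in G,\ k\in I\setminus G.
\end{equation}
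Put $g_i:=\sum_{k\in I\setminus G}|f_{ik}|$ and $g:=\sum_{i\in G}g_i$. In view of Lemma \ref{lem:recip}, we have to show that $g\in L^1$ and that $f_{ij}\in L^1$ for distinct $i,j\in G$.

\emph{Case 1: $\psi(0)>0$.} For distinct $i,j\in G$ the rates $a_{ij}$ have a positive limit. So Lemma \ref{lem:avg} applies with $J=G$ and a fixed $\gamma>0$ for all large $t_0$. The functions $u_i:=z_i-m(t_0)$, $i\in G$, are nonnegative on $[t_0-\tau,\infty)$, and by \eqref{eq:sub} and \eqref{eq:conic},
\[
 \dot u_i\geq(\cA_Gu)_i+\kappa g_i\geq-Au_i+\kappa g_i.
\]
Therefore $\sum_{i\in G}u_i(t_0+T)\geq\kappa e^{-AT}\int_{t_0}^{t_0+T}g$. For large times the minimum defining $m$ is attained in $G$, since $z_k>0\geq m$ for $k\in I\setminus G$. Lemma \ref{lem:avg}(b), started at $t_0+T$, then yields
\[
 m(t_0+2T)-m(t_0)\geq\frac{\gamma\kappa e^{-AT}}N\int_{t_0}^{t_0+T}g.
\]
We sum over $t_0=t_1+lT$, $l\geq0$, with $t_1$ large. As $m$ is monotone and bounded, $g\in L^1$.

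Consequently $\dot x_i-(\cA_Gx)_i\in L^1$ for $i\in G$. The second estimate of Lemma \ref{lem:avg}(c), with $J=G$, gives $\sum_l\Delta(t_1+lT)<\infty$, and the first one then gives $\Delta\in L^1$. Finally, $|f_{ij}|\leq A\Delta$ for $i,j\in G$.

\emph{Case 2: $\psi(0)=0$.} Now the Lipschitz constant of $F$ on the ball $\{|z|\leq r\}$ tends to zero with $r$. Given $\eps\in(0,1)$, we can thus choose $t_1$ so large that, for $t\geq t_1$, \eqref{eq:conic} holds and
\[
 |f_{ij}-F(x_j-x_i)|\leq\eps\,o_j\qquad\text{for distinct }i,j\in G.
\]
For $t_2>t_1$, with integrals over $[t_1,t_2]$ and sums over distinct indices in $G$, put
\[
 \mathcal L:=\int\sum_i|\dot x_i|,\quad\mathcal F:=\int\sum_{i,j}|F(x_j-x_i)|,\quad\mathcal E:=\int\sum_{i,j}|f_{ij}-F(x_j-x_i)|,\quad\mathcal G:=\int g.
\]
Below, $C$ is independent of $\eps$, $t_1$ and $t_2$. Fubini's theorem and the boundedness of the velocities give $\mathcal E\leq C\eps(1+\mathcal L)$. In $\sum_{i\in G}\dot y_i$ the terms $e\cdot F(x_j-x_i)$ cancel, so \eqref{eq:conic} gives $\kappa\mathcal G\leq C+\mathcal E$. Lemma \ref{lem:sym} gives $\mathcal F\leq C(1+\mathcal G+\mathcal E)$. Altogether,
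\[
 \mathcal L\leq\mathcal F+\mathcal E+\mathcal G+C\leq C(1+\mathcal E)\leq C+C\eps\mathcal L.
\]
For small $\eps$ this bounds $\mathcal L$, and then $\mathcal E$, $\mathcal G$ and $\mathcal F$, uniformly in $t_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Since $\emptyset\neq G\subset I$, Lemma \ref{lem:settled} contradicts the definition of $I$. Hence all $f_{ij}$ are integrable, and so are all $\dot x_i$. Each $f_{ij}$ converges to $F(x_j^\infty-x_i^\infty)$, and this limit must vanish.
\end{proof}

\section{The rate of consensus}\label{sec:rate}
The idea is that a first, non-optimal exponential estimate makes the effects of the delay and of the nonlinearity integrable in time.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Take the initial datum constant before $-S^0$. Let $\underline\psi>0$ and $\overline\psi$ be the minimum and maximum of $\psi$ on $[0,D]$, and $L_\psi$ its Lipschitz constant. By Lemma \ref{lem:delay}, Lemma \ref{lem:avg}(c) applies to the whole group with
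\[
 h_i=0,\qquad\tau=D/\cc,\qquad a=\underline\psi,\qquad A=\overline\psi,\qquad\Delta(0)\leq D.
\]
Thus $\Delta$ is nonincreasing and $\int_0^\infty\Delta\leq DT/\gamma$, where $T$ and $\gamma$ do not depend on $N$ or $d$. Let $v(t)$ be the largest Lipschitz constant of the paths $x_j$ on $[t-\tau,t]$. Then $v\leq\cs$, and $v(t)\leq\overline\psi\Delta(t-\tau)$ for $t\geq\tau$. Hence $\int_0^\infty v\leq\cs\tau+\overline\psi DT/\gamma$.

Put $w_{ij}:=x_j(\theta_{ij})-x_i$, so that $w_{ii}=0$ and $|w_{ij}|\leq\Delta$. By \eqref{eq:delay}, for all $i,j,k$,
\[
 |w_{ij}-w_{kj}+(x_i-x_k)|\leq\frac v{\cc-\cs}|x_i-x_k|,\qquad|w_{ij}-w_{kj}|\leq\frac\cc{\cc-\cs}|x_i-x_k|.
\]
The map $R(w):=(\psi(|w|)-\psi(0))w$ has Lipschitz constant at most $2L_\psi\Delta$ on $\{|w|\leq\Delta\}$, and
\[
 \dot x_i-\dot x_k=\frac1{N-1}\sum_{j=1}^N\bigl[\psi(0)(w_{ij}-w_{kj})+R(w_{ij})-R(w_{kj})\bigr].
\]
Since $N/(N-1)\leq2$, the function $\zeta:=e^{\lambda t}(x_i-x_k)$ satisfies
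\[
 |\dot\zeta|\leq\beta|\zeta|,\qquad\beta:=\frac2{\cc-\cs}\bigl(\overline\psi v+2\cc L_\psi\Delta\bigr).
\]
Gronwall's inequality, forward and backward in time, gives both bounds with
\[
 \log C:=\frac2{\cc-\cs}\Bigl(\overline\psi\cs\tau+\bigl(\overline\psi^2+2\cc L_\psi\bigr)\frac{DT}\gamma\Bigr)\geq\int_0^\infty\beta.
\]
Then $\dot\zeta\in L^1$, so $\zeta$ converges.
\end{proof}

\section{Influence functions that are not Lipschitz}\label{sec:sharp}

\subsection{One spatial dimension}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
We keep the notation $F$, $f_{ij}$, $\Omega_i$. The velocity of an agent depends only on its position and on the unlabeled history of the group. So the increasing rearrangement of a solution is a solution, and we may assume $x_1\leq\dots\leq x_N$ at all times. From $|x_j(\theta_{ij})-x_j|\leq\frac\cs\cc|x_j(\theta_{ij})-x_i|$ we get $f_{ij}\geq0$ for $j>i$. By Lemma \ref{lem:delay} the solution is bounded and all $f_{ij}$ are uniformly continuous.

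We show by induction on $i$ that $x_i$ has a limit $p_i$ and that $f_{ki}\to0$ for all $k$. Assume this for all indices $j<i$. Then $F(p_j-w)=0$ for $j<i$ and $w\in\Omega_i$. Suppose the interval $\Omega_i$ has an interior point $w$. Then $\psi$ vanishes near $w-p_j>0$ for each $j<i$. Hence $\dot x_i(t)\geq0$ whenever $t$ is large and $x_i(t)$ is near $w$. So $x_i$ cannot cross a neighborhood of $w$ downwards at large times, a contradiction. Thus $x_i\to p_i$, and $\dot x_i\to0$ by uniform continuity. The terms $f_{ik}$ with $k<i$ tend to zero and the others are nonnegative, so all of them tend to zero. As $\theta_{ik}$ is continuous and tends to infinity, $F(x_k(t)-p_i)\to0$. Therefore $f_{ki}\to0$, which completes the induction. In the limit, $F(p_i-p_k)=0$ for all $i,k$.
\end{proof}

\subsection{A track in the plane}
The rest of the paper proves Theorem \ref{thm:sharp}(b). It suffices to work in $\R^2=\mathbb C$, and the notation is independent of the previous sections.

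Four agents $\pm X,\pm Y$, the \emph{ring}, form a parallelogram and chase each other around the origin forever, with speed tending to zero. The ring is kept from collapsing by $M$ \emph{anchors}, which take turns in pulling $\pm X$ outwards. Each anchor slowly recedes towards a \emph{partner}. As a result, $X$ sees the active anchor at a distance slightly below $3$, where $\psi>0$, while the anchor sees $X$ at a distance above $3$, where $\psi=0$. The anchors travel only a finite distance, but the force they exert is not integrable in time. This is where the failure of Lipschitz continuity is used.

We first construct the path of $X$, parametrized by its polar angle $\ph$. Primes denote derivatives in $\ph$, and all statements are meant for large $\ph$. A smooth function has \emph{polynomial growth} if it and each of its derivatives are bounded by some power of $\ph$. For even $M$ and $k\in\Z$ put $\ph_k:=2\pi k/M$ and $e_k:=e^{\ii\ph_k}$. For $|z|\leq2$ and $r$ near $3$ put
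\[
 q_k(z,r):=\operatorname{Re}(z\bar e_k)+\sqrt{r^2-(\operatorname{Im}(z\bar e_k))^2}.
\]
For $q>2$, the number $|qe_k-z|-r$ has the sign of $q-q_k(z,r)$. Let $\eta$ be the smooth step function with $\eta=0$ on $(-\infty,0]$, $\eta=1$ on $[1,\infty)$, and $\eta(u)=e^{-1/u}/(e^{-1/u}+e^{-1/(1-u)})$ in between.

\begin{lemma}\label{lem:track}
For each small $\eps>0$ there are an even $M$ and functions $\rho$, $Q_k$, $\chi_k$ ($k$ modulo $M$) of polynomial growth such that, with $X:=\rho e^{\ii\ph}$:
\begin{itemize}
\item[(i)] $|\rho-1|+|\rho'|\leq\eps$;
\item[(ii)] $Q_k=Q_{k+M/2}$, $Q_k\to4$, $Q_k'\geq\frac12\ph^{-2}$ and $Q_k\geq q_k(\pm X,3)$;
\item[(iii)] $\chi_k\geq0$, $\sum_k\chi_k=1$, and wherever $\chi_k>0$ we have $Q_k=q_k(X,3)$ and $|e^{\ii\ph}-e_k|\leq\eps$;
\item[(iv)] for every $\nu\in(0,1)$, each derivative of $\chi_k$ is bounded by $\chi_k^{1-\nu}$ times a power of $\ph$.
\end{itemize}
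\end{lemma}

\begin{proof}
Let $W(\vartheta,q):=q\cos\vartheta-\sqrt{9-q^2\sin^2\vartheta}$. For $(\vartheta,q,\rho)$ near $(0,4,1)$, the equation $q_k(\rho e^{\ii(\ph_k+\vartheta)},3)=q$ is equivalent to $\rho=W(\vartheta,q)$. The function $W$ is even in $\vartheta$, with $W(0,4)=W_q(0,4)=1$ and $W_\vartheta>0$ for small $\vartheta>0$. We take $M$ large, so that $2\pi/M<\min\{\eps,\frac14\}$ and $0.9\leq W_q\leq1.1$ for $|\vartheta|\leq2\pi/M$, $|q-4|\leq\frac12$. We write $c_M$ for positive constants depending only on $M$, and put
\[
 Q:=4-\ph^{-1},\qquad\ell:=\ph^{-3},\qquad W_k:=W(\ph-\ph_k,Q).
\]
Fix a smooth even convex function $\mu$ with $\mu(u)=|u|$ for $|u|\geq1$, and define
\[
 u\wedge v:=\frac{u+v}2-\frac\ell2\,\mu\Bigl(\frac{u-v}\ell\Bigr),\qquad u\vee v:=\frac{u+v}2+\frac\ell2\,\mu\Bigl(\frac{u-v}\ell\Bigr).
\]
These equal $\min\{u,v\}$ and $\max\{u,v\}$ if $|u-v|\geq\ell$. In general $0\leq\min\{u,v\}-u\wedge v\leq\ell/2$ and $u\vee v\geq\max\{u,v\}$. Their derivatives are convex combinations of $u'$ and $v'$, up to an error $O(\ph^{-4})$.

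On $J_k:=[\ph_{k-1},\ph_k]$ we set
\[
 \rho:=W_{k-1}\wedge W_k,\qquad\chi_k:=\eta\Bigl(2+\frac{W_{k-1}-W_k}\ell\Bigr),\qquad\chi_{k-1}:=1-\chi_k,
\]
and let the other $\chi_j$ vanish. The difference $W_{k-1}-W_k$ vanishes at the midpoint of $J_k$, and its derivative on $J_k$ is at least $c_M$. So $\rho=W_k$ and $\chi_k=1$ near $\ph_k$, and the pieces join smoothly. They have polynomial growth, and (i) holds for large $M$. Property (iv) follows from $|\eta^{(m)}|\leq C_{m,\nu}\min\{\eta,1-\eta\}^{1-\nu}$ for $m\geq1$.

Write $q_k$ for $q_k(X,3)$. On $J_k\cup J_{k+1}$ we have $\rho\leq W_k$, so $q_k\leq Q$. For fixed $\rho$, $q_k$ is an increasing function of $\cos(\ph-\ph_k)$ with derivative bounded away from zero. Comparing $k$ with the index of the direction nearest to $e^{\ii\ph}$, we find
\begin{equation}\label{eq:far}
 q_k\leq Q-c_M\qquad\text{for }2\pi/M\leq|\ph-\ph_k|\leq\pi.
\end{equation}
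If $\chi_k>0$ at a point of $J_{k+1}$, then $W_k<W_{k+1}-\ell$, so $\rho=W_k$ and $q_k=Q$. If $\chi_k>0$ at a point of $J_k$, then $\rho\geq W_k-\frac52\ell$, so $q_k\geq Q-3\ell$. We define
\[
 Q_k:=\begin{cases}q_k\vee(Q-4\ell)&\text{on }[\ph_k-\frac\pi2,\ph_k],\\ Q-4\ell\,\eta(\ph-\ph_k-\frac14)&\text{on }[\ph_k,\ph_k+\frac\pi2].\end{cases}
\]
This equals $Q$ near $\ph_k$, and $Q-4\ell$ near $\ph_k\pm\frac\pi2$. As $k$ runs through a residue class modulo $M/2$, the pieces therefore form one function of polynomial growth, which tends to $4$. The preceding bounds give (iii). They also give $Q_k\geq q_k\geq q_k(-X,3)$ for $|\ph-\ph_k|\leq\frac\pi2$. Since $q_{k+M/2}(z,3)=q_k(-z,3)$, we obtain $Q_k\geq q_k(\pm X,3)$ everywhere.

It remains to bound $Q_k'$. By \eqref{eq:far}, $Q_k'=\ph^{-2}+O(\ph^{-3})$ except on the part of $J_k$ where $q_k\geq Q-5\ell$. There we have $\rho=W(\vartheta,q_k)$ with $\vartheta=\ph-\ph_k$, and $\rho'\geq W_k'-O(\ph^{-4})$ because $W_{k-1}'>W_k'$. Since $q_k-Q=O(\ell)$, this gives
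\[
 W_q(\vartheta,q_k)\,q_k'\geq W_q(\vartheta,Q)\,\ph^{-2}-O(\ph^{-3}).
\]
Thus $q_k'$, and with it $Q_k'$, is at least $\ph^{-2}-O(\ph^{-3})$.
\end{proof}

\subsection{The time scale}
We smooth the inverse of $\omega$ by setting $g(\kappa):=\int_1^2\omega^{-1}(\kappa u)\eta'(u-1)\dd u$. This is a convex homeomorphism of $[0,\infty)$ with $\omega^{-1}(\kappa)\leq g(\kappa)\leq\omega^{-1}(2\kappa)=o(\kappa)$ as $\kappa\to0$. Its inverse is concave and at most $\omega$, so it has modulus of continuity $\omega$. The substitution $v=\kappa u$ shows that $g$ is smooth on $(0,\infty)$, with
\begin{equation}\label{eq:g}
 |g^{(m)}(\kappa)|\leq C_m\kappa^{1-m}\qquad\text{for }0<\kappa\leq1,\ m\geq0.
\end{equation}
Choose positive integers $l_1<l_2<\dots$ such that $g(2\kappa)\leq(n+1)^{-3}\kappa$ whenever $\kappa\leq\exp(-e^{l_n})$. Define $P=P(\ph)$ and $\sigma=\sigma(\ph)$ by
\[
 \ph=-\frac1P+\sum_{n\geq1}\eta(\log P-l_n),\qquad\sigma:=e^{-P}.
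\]
For $P\geq1$ we have $P^{-2}\leq\mathrm d\ph/\mathrm dP\leq C/P$, the higher derivatives of $\ph$ in $P$ are bounded, and $\ph\leq\log P$. Also, $\ph\geq n$ implies $P\geq e^{l_n}$. Hence each derivative of $P$ is bounded by a power of $P$, and
\begin{equation}\label{eq:P}
 P\geq e^\ph,\qquad P/C\leq P'\leq P^2,\qquad g(2\sigma)\leq\sigma\ph^{-3}.
\end{equation}
We introduce time by $\dot\ph=\sigma(\ph)$. Then $\ph(t)\to\infty$, and we regard functions of $\ph$ as functions of large $t$.

To handle the errors caused by the delays, consider smooth functions of large $t$, possibly depending also on parameters in a compact set. Such a function belongs to $\cS^j$ if each of its partial derivatives, containing $m\geq0$ differentiations in $t$, is bounded by $\sigma^{j+m}$ times a power of $P$. In formulas, $\cS^j$ stands for an element of this class. We use three rules.
\begin{itemize}
\item[(R1)] Functions of polynomial growth lie in $\cS^0$, $\sigma^j\in\cS^j$, and $\cS^i\cS^j\subset\cS^{i+j}$. Differentiation in $t$ maps $\cS^j$ to $\cS^{j+1}$. Differentiation in $\ph$ preserves $\cS^j$, and so does substituting a bounded element of $\cS^0$ for a parameter. These follow from the product and chain rules.
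\item[(R2)] If $f\in\cS^j$ and $u$ is a bounded parameter, then $f(t+u)=f(t)+u\dot f(t)+\cS^{j+2}$. This follows from Taylor's formula, because $\dot P\leq\sigma P^2\to0$, so that a bounded time shift changes $P$ and $\sigma$ by factors $1+o(1)$.
\item[(R3)] Let $u_0\in\cS^0$ be bounded, and let $R(t,u)\in\cS^1$ for $u$ in a fixed neighborhood of the closure of the range of $u_0$. Then $u=u_0+R(t,u)$ has a solution $u=u_0+\cS^1$. It is found by contraction, as $\partial_uR\to0$, and estimated by repeated implicit differentiation.
\end{itemize}
We also need that
\begin{equation}\label{eq:delta}
 g(\sigma\Lambda\chi_k)\in\cS^1,\qquad\text{with parameter }\Lambda\in[1,2].
\end{equation}
Indeed, where $\chi_k>0$, a derivative of order $m\geq1$ in $(\ph,\Lambda)$ is a sum of products of $g^{(l)}(\sigma\Lambda\chi_k)$, $l\leq m$, with $l$ derivatives of $\sigma\Lambda\chi_k$. By \eqref{eq:g} and Lemma \ref{lem:track}(iv) with $\nu=1/(2m)$, each product is bounded by a power of $P$ times
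\[
 (\sigma\chi_k)^{1-l}(\sigma\chi_k^{1-\nu})^l\leq\sigma\chi_k^{1/2}.
\]
This gives both smoothness at the zeros of $\chi_k$ and \eqref{eq:delta}.

\subsection{A solution that does not converge}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
We apply Lemma \ref{lem:track} with a small absolute constant $\eps$ and put $N:=2M+4$. We construct the trajectories for large $t$, together with $\Psi:=\psi/(N-1)$ near finitely many \emph{critical distances}, at which $\Psi$ vanishes. The configuration is symmetric under $z\mapsto-z$, so the equations for $-X,-Y$ follow from those for $X,Y$.

\emph{Step 1: distances in the ring.} Let
\[
 y_0:=\frac{1-\ii}4,\qquad a:=|1-y_0|=\frac{\sqrt{10}}4,\qquad b:=|1+y_0|=\frac{\sqrt{26}}4.
\]
For $\rho$ near $1$ there is a point $y(\rho)$, smooth in $\rho$, with $|y-\rho|=a$, $|y+\rho|=b$ and $y(1)=y_0$. Put $Y:=y(\rho)e^{\ii\ph}$, so that $|X-Y|=a$ and $|X+Y|=b$. We number four pairs (observer, source) as follows:
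\[
 0:\ (X,Y),\qquad1:\ (Y,X),\qquad2:\ (Y,-X),\qquad3:\ (X,-Y).
\]
For the $n$-th pair $(Z,Z_*)$, let $r_n$ be the distance at which $Z$ sees $Z_*$, and let $w_n:=Z_*(t-r_n/\cc)-Z(t)$. Applying (R2) and (R3) to the equation $r_n=|w_n|$ gives
\[
 w_n=Z_*-Z+\cS^1,\qquad r_n=|Z_*-Z|-\frac\sigma\cc U_n+\cS^2,\qquad U_n:=(Z_*-Z)\cdot Z_*',
\]
where the dot is the scalar product in $\R^2$. For $\rho\equiv1$ one computes $U_1=U_3=\frac14$ and $U_0=U_2=-\frac14$. By Lemma \ref{lem:track}(i), the actual values are within $O(\eps)$ of these. As $U_n$ has polynomial growth, \eqref{eq:P} gives
\begin{equation}\label{eq:rn}
 r_n'=\frac{\sigma P'}\cc\bigl(U_n+o(1)\bigr).
\end{equation}
Hence $r_0\downarrow a$, $r_1\uparrow a$, $r_2\downarrow b$ and $r_3\uparrow b$, strictly monotonically. The four ranges are disjoint, so we may prescribe the values $\Psi(r_n(t))$ independently.

\emph{Step 2: forces on the ring.} We look for $\Lambda_1,\dots,\Lambda_4$ such that
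\begin{align}
 Y'&=\Lambda_1w_1+\Lambda_2w_2,\label{eq:Y}\\
 X'&=\Lambda_3w_3+\Lambda_4\sum_k\chi_k\bigl(q_k(X,3-\delta_k)e_k-X\bigr),\qquad\delta_k:=g(\sigma\Lambda_4\chi_k).\label{eq:X}
\end{align}
First replace $w_n$ by $Z_*-Z$ and $\delta_k$ by $0$. This gives two real linear $2\times2$ systems. After division by $e^{\ii\ph}$, Lemma \ref{lem:track} shows that their coefficients are within $O(\eps)+o(1)$ of those of the nonsingular systems
\[
 \ii y_0=\Lambda_1(1-y_0)+\Lambda_2(-1-y_0),\qquad\ii=\Lambda_3(-1-y_0)+3\Lambda_4,
\]
whose solution is $(\frac34,\frac14,4,\frac53)$. So they have a solution $\Lambda^0$ of polynomial growth close to this vector. By \eqref{eq:delta} and (R3), the system \eqref{eq:Y}--\eqref{eq:X} has a solution $\Lambda=\Lambda^0+\cS^1$. Its components are positive and bounded, and $\Lambda_4\in[1,2]$. In particular,
\begin{equation}\label{eq:dsmall}
 \delta_k\in\cS^1,\qquad0\leq\delta_k\leq g(2\sigma)\leq\sigma\ph^{-3}.
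\end{equation}
Near the critical distances $a$, $b$ and $3$ we define $\Psi(a)=\Psi(b):=0$ and
\[
 \Psi(r_0):=0,\qquad\Psi(r_n):=\sigma\Lambda_n\ \ (n=1,2,3),\qquad\Psi(3-\delta):=g^{-1}(\delta),\qquad\Psi(3+\delta):=0\ \ (\delta\geq0).
\]
Since $(\sigma\Lambda_n)'=O(\sigma P')$, \eqref{eq:rn} shows that $\Psi$ is Lipschitz near $a$ and $b$. Near $3$ it has modulus of continuity $\omega$.

\emph{Step 3: the anchors.} Put $\hat\delta_k:=\delta_k+\delta_{k+M/2}$; at most one of the two terms is nonzero. The $k$-th anchor is located at $A_k(t)e_k$, where
\begin{equation}\label{eq:A}
 A_k\Bigl(t-\frac{3-\hat\delta_k(t)}\cc\Bigr):=Q_k+q_k(X,3-\hat\delta_k)-q_k(X,3),
\end{equation}
with the right-hand side evaluated at $t$. Note that $A_k=A_{k+M/2}$. The argument on the left is an increasing function of $t$, and by (R3) its inverse is $t+3/\cc+\cS^1$. Hence $A_k=Q_k+\cS^1$, and Lemma \ref{lem:track}(ii) gives
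\begin{equation}\label{eq:Adot}
 A_k\to4,\qquad\dot A_k=\sigma Q_k'+\cS^2\geq\tfrac13\sigma\ph^{-2},\qquad\ddot A_k\in\cS^2.
\end{equation}

If $\chi_k(t)>0$, then Lemma \ref{lem:track}(iii) turns \eqref{eq:A} into $A_k(t-(3-\delta_k)/\cc)=q_k(X,3-\delta_k)$. So $X$ sees the anchor exactly at distance $3-\delta_k$, and the anchor contributes
\[
 \sigma\Lambda_4\chi_k\bigl(q_k(X,3-\delta_k)e_k-X\bigr)
\]
to the velocity of $X$. If $\chi_k(t)=\chi_{k+M/2}(t)=0$, then $A_k(t-3/\cc)=Q_k\geq q_k(X,3)$. By the monotonicity of \eqref{eq:mono}, $X$ then sees the anchor at a distance in $[3,6]$. The same is true if $\chi_{k+M/2}(t)>0$, when the distance is close to $5$. We shall have $\Psi=0$ on $[3,6]$.

Conversely, the anchors do not feel $\pm X$. Indeed, \eqref{eq:A}, \eqref{eq:Adot} and \eqref{eq:dsmall} give, with the right-hand sides evaluated at $t$,
\[
 A_k(t+3/\cc)\geq Q_k-2\hat\delta_k+\cc^{-1}\sigma\ph^{-2}>Q_k\geq q_k(\pm X,3).
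\]
So at time $t+3/\cc$ the anchor sees $X$ and $-X$ at distances in $(3,6]$.

\emph{Step 4: the partners.} The $k$-th partner is located at $(8+L_k-A_k(t))e_k$, where $L_k=L_{k+M/2}$, and $10<L_1<\dots<L_{M/2}$ are further critical distances, chosen in Step 5. The anchor and its partner see each other at the same distance $R_k$, which solves
\[
 R_k=8+L_k-A_k(t)-A_k(t-R_k/\cc).
\]
Differentiation gives $-\dot R_k\geq\dot A_k(t)>0$, so $R_k\downarrow L_k$. We define $\Psi(R_k):=\dot A_k/R_k$, and $\Psi:=0$ at $L_k$ and immediately to its left. The mutual attraction then produces exactly the velocities $\pm\dot A_ke_k$ of the two agents. By \eqref{eq:Adot}, the derivative of $r\Psi(r)$ at $r=R_k$ is bounded by $|\ddot A_k|/\dot A_k\to0$. So $\Psi$ is Lipschitz near $L_k$.

\emph{Step 5: no other interactions.} We check that the distances of all pairs not yet considered stay away from the critical distances. All speeds tend to zero, so seen and actual distances differ by $o(1)$.

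The distances $2|X|\approx2$ and $2|Y|\approx\sqrt8/4$ stay away from $a$, $b$ and $3$. So do the distances from $\pm Y$ to the anchors, which lie in $[3.5,4.5]$. The distances between anchors tend to $4|e_j-e_k|\leq8$. These limits differ from $a$, $b$ and $3$, because $|e_j-e_k|^2$ is an algebraic integer, while $a^2/16=5/128$, $b^2/16=13/128$ and $9/16$ are not.

We now choose $L_1,L_2,\dots$ successively. Let $z\neq4e_k$ be the limit of an anchor or of a partner already placed. Then $|(4+L)e_k-z|^2-L^2$ is affine in $L$ and nonzero at $L=0$, so it is nonzero for large $L$. We take $L_k$ so large that this holds for all such $z$, that all distances involving the two new partners exceed the earlier critical distances by at least $1$, and that $L_k$ exceeds all distances between the agents already placed by at least $1$. The new partners are at distance more than $L_k+2$ from the ring and from each other. This gives the required separation.

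Finally, we multiply $\Psi$ by a Lipschitz cutoff with values in $[0,1]$, equal to $1$ within distance $\eps_0$ of the critical distances and to $0$ beyond distance $2\eps_0$. For small $\eps_0$, the function $\psi:=(N-1)\Psi$ is nonnegative, compactly supported, vanishes on $[3,6]$, and has modulus of continuity $C\omega$. It satisfies \eqref{eq:s}, because $\Psi$ is continuous and vanishes at the critical distances. For large $t$, the only interactions are those of Steps 2--4. Multiplying \eqref{eq:Y} and \eqref{eq:X} by $\sigma$ gives \eqref{eq:HK} for the ring, and Step 4 gives it for the anchors and partners.

The delays are bounded and the speeds tend to zero. We may therefore extend the paths as constants before a large time, and place the origin of time sufficiently far after it. This gives a solution of \eqref{eq:cone}--\eqref{eq:HK} with $\cs$-Lipschitz initial datum. Since $|X|\geq1-\eps$ and $\ph(t)\to\infty$, the agent $X$ winds around the origin infinitely often and does not converge.
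\end{proof}

\end{document}
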